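\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cS{\mathcal S}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cK{\mathcal K}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Null controllability with rough density]{Null controllability of planar Stokes and Lam\'e systems with rough density}
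\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{93B05; 93B07; 35Q35; 35K40.}
\keywords{Null controllability, Spectral inequality, Stokes system, Lam\'e system, Inhomogeneous flow.}

\begin{document}

\begin{abstract}
We prove that the Stokes system and the parabolic Lam\'e system in a smooth bounded planar domain are null controllable, in any time and from any open set, when the density is only measurable, bounded and bounded away from zero. For such densities, Carleman estimates give a spectral inequality with constant $e^{C\Lambda}$, which is just too weak for the Lebeau--Robbiano method. We lower the constant to $e^{C\Lambda^{6/7}}$ on a subspace of codimension $O(\Lambda^{6/7})$, and we develop an abstract observability theory that tolerates this defect. As an application, a planar inhomogeneous incompressible fluid can be brought exactly to rest by a force supported in an arbitrarily small open set, provided that its density has some fractional regularity in $L^1$. This allows jumps of any size.
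\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous incompressible fluid of variable density in a container $\Omega\subset\R^2$, driven by a force $f$ that is confined to an open set $\omega\subset\Omega$. Its density $\rho$, velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{INS}
\left\{\begin{aligned}
&\partial_t\rho+\divg(\rho u)=0,\qquad \divg u=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u+\nabla p=1_\omega f,\\
&u|_{\partial\Omega}=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
We ask whether $f$ can be chosen so that the fluid is exactly at rest at time $T$. In a mixture of immiscible fluids, $\rho$ jumps across interfaces that need not be smooth. Linearizing at a state of rest freezes the density and leads to
\begin{equation}\label{lin}
\rho(x)\partial_tu-\mathcal Au=1_\omega f,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
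\end{equation}
where $\mathcal Au=\mu\Delta u-\nabla p$ and $\divg u=0$. For a pressureless compressible flow one arrives at \eqref{lin} with the Lam\'e operator $\mathcal Au=\mu\Delta u+\nabla((\lambda+\mu)\divg u)$. The system \eqref{lin} is \emph{null controllable in time $T$} if every $u_0$ can be steered to $u(T)=0$ by some $f\in L^2((0,T)\times\omega)$.

For constant density the Stokes system is well understood. We refer to \cite{FGIP,IPY} for Carleman estimates, to \cite{Ba} for the penalized Stokes system, and to Chaves-Silva and Lebeau \cite{CL} for the spectral inequality. Control problems for \eqref{INS} are surveyed in \cite{FC}. The closest result we know is due to Badra, Ervedoza and Guerrero \cite{BEG}. They proved local boundary controllability to $C^2$ trajectories whose flow carries every particle out of the domain, for initial densities that are close in $L^\infty$ to that of the trajectory. For scalar equations, null controllability is known for Lipschitz coefficients (see \cite{BM}), for jumps across smooth interfaces \cite{DOP,LRR}, and for measurable coefficients in one dimension \cite{AE}. To our knowledge, the problem for \eqref{lin} was open even for a density that takes two values on the two sides of a Lipschitz curve. \emph{Our main purpose is to prove that \eqref{lin} is null controllable in every time $T>0$ with no regularity assumption on $\rho$} (Theorem \ref{main}).

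Our starting point is an idea of Xu \cite{Xu}, who studied the composite operator $\rho^{-1}\mathcal A$ through the elliptic operator $\mathcal A$. He conjugates the system by an exponential weight, treats $\rho\partial_tu$ as a source term, and controls the time derivative by analyticity. The density is never differentiated. With Davies' weights this gives Gaussian upper bounds for the Lam\'e system. We use the same scheme with much steeper weights in order to get lower bounds, and we estimate all the time derivatives together.

There is an obstruction that is specific to systems. The Carleman estimate for the stationary Stokes operator gains one power of the large parameter $\tau$, while that for the Laplacian gains $\tau^{3/2}$ (see \cite{FL,IPY}). To absorb a source of size $\Lambda\rho u$ one therefore needs $\tau\simeq\Lambda$. For sums of eigenfunctions with eigenvalues at most $\Lambda$, this gives an inequality with constant $e^{C\Lambda}$. The method of Lebeau and Robbiano \cite{LR} breaks down exactly at this rate. Indeed, the half-heat equation on the circle satisfies such an inequality and is not null controllable in any time \cite{Ko}.

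We overcome the obstruction in three steps. First, the loss is caused by oscillations of $\rho$ that resonate with the weight. After averaging over a family of weights, the resonance is an operator of small Hilbert--Schmidt norm, so it affects only $O(\Lambda^{6/7})$ directions. Second, for each fixed $\rho$ the constant in all directions is $e^{o(\Lambda)}$. Third, we show that these two facts imply observability for an abstract self-adjoint operator. The operator in the first step is of the type used by Brown and Uhlmann \cite{BU} in the Calder\'on problem, and the averaging is borrowed from Haberman and Tataru \cite{HT}. In the third step we remove the bad directions with a polynomial in $\partial_t$, in the spirit of the moment method \cite{FR}.

For the nonlinear system \eqref{INS} we assume that $\rho_0\in W^{s,1}$ for some $s>0$, which includes all densities of bounded variation. We prove that small velocities can be brought to zero in any time, and arbitrary velocities in finite time (Theorem \ref{flow}). We do not know whether the assumption on $\rho_0$ can be dropped there, and we do not treat dimension three.

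Section \ref{sec2} rewrites the elliptic problem as a first-order system and recalls two classical tools. Section \ref{sec3} contains the lower bounds for sums of eigenfunctions, and Section \ref{sec4} the abstract theory. In Section \ref{sec5} we combine them to control \eqref{lin}. Section \ref{sec6} deals with \eqref{INS}.

\medskip

\noindent{\bf Notations:} The letters $C,c$ denote positive constants. Unless otherwise stated they depend only on $\Omega$, $\omega$, $\mu$ and the number $m$ in \eqref{bounds}. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\|F\|_\Phi=\|e^\Phi F\|$. We identify $\R^2$ with $\mathbb C$ by $z=x_1+ix_2$, and set $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$. The distance from $x$ to $\partial\Omega$ is $d(x)$. For $0<s<1$,
\[
|\rho|_s=\iint_{\Omega\times\Omega}\frac{|\rho(x)-\rho(y)|}{|x-y|^{2+s}}\,dx\,dy .
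\]

\section{Preliminaries}\label{sec2}

\subsection{The composite operator}
The following assumption is in force throughout.

\begin{assumption}\label{standing}
$\Omega\subset\R^2$ is bounded, open and connected, with $C^\infty$ boundary, and $\omega\subset\Omega$ is open and nonempty. The viscosity $\mu$ is a positive constant. The density is measurable and satisfies, for some $m\in(0,1]$,
\begin{equation}\label{bounds}
m\le\rho\le1/m\quad\text{a.e. in }\Omega.
\end{equation}
In the Lam\'e case $\lambda$ is a measurable function, and $\nu=\lambda+2\mu$ satisfies the same bounds.
\end{assumption}

After a dilation we may suppose that $\overline\Omega\subset(0,2\pi)^2$. We fix $z_0\in\omega$ and $r_0>0$ such that the discs $D_j=\{|z-z_0|<jr_0\}$ satisfy $\overline{D_4}\subset\omega$.

Let $V=H_0^1(\Omega;\R^2)$ in the Lam\'e case, and let $V$ be its divergence-free subspace in the Stokes case. Let $H$ be the closure of $V$ in $L^2$, with inner product $\int\rho\,u\cdot v$. We denote by $\cS$ the positive self-adjoint operator on $H$ defined by the form
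\[
\int_\Omega\mu|\curl v|^2+\nu|\divg v|^2\,dx,\qquad v\in V,
\]
where the second term is absent in the Stokes case. Thus $\cS$ realizes $-\rho^{-1}\mathcal A$. Let $E_\Lambda$ be the span of the eigenfunctions with eigenvalues at most $\Lambda$. The form is comparable to $\|\nabla v\|^2$. By the min-max principle and the spectral theorem, for $\Lambda\ge1$, $v\in E_\Lambda$ and $k\ge0$,
\begin{equation}\label{basic}
\dim E_\Lambda\le C\Lambda,\qquad\|\nabla v\|\le C\Lambda^{1/2}\|v\|,\qquad\|\cS^kv\|\le C\Lambda^k\|v\|.
\end{equation}

Let $\cC:H\to L^2(\omega)$ be the restriction map. Then \eqref{lin} reads $u'+\cS u=\cC^*f$. By duality \cite[Section 11.2]{TW}, it is null controllable in time $T$ with $\|f\|_{L^2}\le K_T\|u_0\|_H$ if
\begin{equation}\label{obs}
\|e^{-T\cS}u\|_H\le K_T\Big(\int_0^T\|\cC e^{-t\cS}u\|^2\,dt\Big)^{1/2}\qquad\text{for all }u\in H.
\end{equation}

We shall approximate the density as follows. Fix a smooth bump $\eta\ge0$, supported in the unit disc and positive near $0$. For $0<r\le1$ let $\rho_r(x)$ be the average of $\rho$ over $\Omega$ with respect to the weight $\eta((x-\cdot)/r)$. Then $\rho_r$ satisfies \eqref{bounds}, $\rho_r\to\rho$ in $L^1$ as $r\to0$, and
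\begin{equation}\label{mollify}
\|\nabla\rho_r\|_\infty\le C/r,\qquad\|\rho-\rho_r\|_1\le Cr^s|\rho|_s.
\end{equation}

\subsection{A first-order system}
For $v\in D(\cS)$ put
\[
q[v]=\nu\divg v+i\mu\curl v\quad\text{(Lam\'e)},\qquad q[v]=-p+i\mu\curl v\quad\text{(Stokes)}.
\]
Here $p\in L^2$ is determined by $\mu\Delta v-\nabla p=-\rho\cS v$ and $\int_{D_2}p=0$. The map $v\mapsto q[v]$ is real-linear. Let
\[
\cB\zeta=\tfrac12(\nu^{-1}\re\zeta+i\mu^{-1}\im\zeta),\qquad\zeta\in\mathbb C,
\]
with $\nu^{-1}=0$ in the Stokes case. Then $|\cB\zeta|\le C|\zeta|$.

\begin{lemma}\label{first}
Let $v\in D(\cS)$ and $q=q[v]$. Then $q\in H^1_{loc}(\Omega)$ and
\begin{equation}\label{system}
\partial v=\cB q,\qquad\db q=-\tfrac12\rho\,\cS v.
\end{equation}
Moreover, $\|q\|\le C\|\cS v\|$ and $\|q\|_{L^2(D_2)}\le C(\|\cC v\|+\|\cC\cS v\|)$.
\end{lemma}

\begin{proof}
We have $2\partial v=\divg v+i\curl v$ and $\Delta v=\nabla\divg v+\nabla^\perp\curl v$. Also $2\db(f+ig)=\nabla f+\nabla^\perp g$ for real $f,g$. This gives \eqref{system}, and $q\in H^1_{loc}$ by ellipticity of $\db$. The global bound follows from $\|\nabla v\|\le C\|\cS v\|$ and, for the pressure, from the Ne\v cas inequality.

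Let $A=\|\cC v\|+\|\cC\cS v\|$, and let $q_1$ be the Cauchy transform of $1_{D_4}\db q$. Then $\|q_1\|_{L^2(D_4)}\le CA$, and $q-q_1$ is holomorphic in $D_4$. Its imaginary part $\mu\curl v-\im q_1$ is harmonic and bounded by $CA$ in $H^{-1}(D_4)$. Hence $\|q-a\|_{L^2(D_2)}\le CA$ for some real constant $a$. In the Stokes case $|a|\le CA$ by the normalization of $p$. In the Lam\'e case the same bound follows by testing $\nu^{-1}\re q=\divg v$ against a nonnegative bump supported in $D_2$.
\end{proof}

\subsection{Two classical tools}
The first is H\"ormander's identity \cite{Ho}. If $\Phi\in W^{2,4}(\Omega)$ is real and $F\in H^1$ has compact support in $\Omega$, then
\begin{equation}\label{hormander}
\|\partial F\|_\Phi^2=\|\db F+2(\db\Phi)F\|_\Phi^2+\frac12\int\Delta\Phi\,|F|^2e^{2\Phi}\,dx.
\end{equation}
The same holds with $\partial$ and $\db$ interchanged. Indeed, $\mathcal D=\partial-\partial\Phi$ satisfies $[\mathcal D^*,\mathcal D]=\frac12\Delta\Phi$, and one applies this to $e^\Phi F$. By summation, \eqref{hormander} extends to $\ell^2$-valued functions.

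The second is Carleman's resolvent inequality \cite[Section XI.6]{DS}. Let $\cT$ be a Hilbert--Schmidt operator on a complex Hilbert space, with nonzero eigenvalues $\lambda_j$ repeated according to algebraic multiplicity. Then $\sum|\lambda_j|^2\le\|\cT\|_{HS}^2$, and whenever $I-z\cT$ is invertible,
\begin{equation}\label{carleman}
\|(I-z\cT)^{-1}\|\prod_j|(1-z\lambda_j)e^{z\lambda_j}|\le\exp\big(\tfrac12+\tfrac12|z|^2\|\cT\|_{HS}^2\big).
\end{equation}

\begin{lemma}\label{HS}
If $\|\cT\|_{HS}^2\le M$ and $M\ge1$, there is an orthogonal projection $\Pi$ such that $\dim\ker\Pi\le16M$ and $\|\Pi\cT^k\|\le e^{7M}2^{-k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $\ker\Pi$ be the sum of the generalized eigenspaces with $|\lambda_j|\ge1/4$. It is invariant under $\cT$ and has dimension at most $16M$. Hence $\cT_1=\Pi\cT$ equals $\Pi\cT\Pi$, and $\cT_1^k=\Pi\cT^k$ for $k\ge1$. The nonzero eigenvalues of $\cT_1$ are the $\lambda_j$ with $|\lambda_j|<1/4$. Since $|(1-w)e^w|\ge e^{-|w|^2}$ for $|w|\le1/2$, the inequality \eqref{carleman} gives $\|(I-z\cT_1)^{-1}\|\le e^{7M}$ for $|z|\le2$. Cauchy's estimates finish the proof.
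\end{proof}

\section{Lower bounds for sums of eigenfunctions}\label{sec3}

For $\Lambda\ge1$ and $v\in E_\Lambda$, we measure the time derivatives of $e^{-t\cS}v$ on $\omega$ at $t=0$ by
\begin{equation}\label{seminorm}
[v]_\Lambda=\sum_{k\ge0}(2\Lambda)^{-k}\|\cC\cS^kv\|.
\end{equation}
For $\eps>0$, let $K(\eps)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{K}
\|v\|_H\le K(\eps)e^{\eps\Lambda}[v]_\Lambda\qquad\text{for all }\Lambda\ge1,\ v\in E_\Lambda.
\end{equation}
This section proves the following result.

\begin{theorem}\label{lower}
There is $C=C(\Omega,\omega,\mu,m)$ with the following properties.

{\rm(i)} For every $\Lambda\ge C$ there is a subspace $F_\Lambda\subset E_\Lambda$, of codimension at most $C\Lambda^{6/7}$, on which $\|v\|_H\le e^{C\Lambda^{6/7}}[v]_\Lambda$.

{\rm(ii)} $K(\eps)<\infty$ for every $\eps>0$, and $K(C)\le C$.

{\rm(iii)} If $|\rho|_s\le L$, then $K(\eps)\le\exp(C'\eps^{-2-12/s})$ for $0<\eps\le1$, where $C'$ depends also on $s$ and $L$.
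\end{theorem}

Let $\Lambda$ be large. We fix a Lipschitz function $\chi$, compactly supported in $\Omega\setminus\overline{D_1}$, such that $|\nabla\chi|\le C\Lambda$ and $\chi=1$ on $\{d\ge1/\Lambda\}\setminus D_2$. All the errors caused by $\chi$ will be bounded by
\[
\cE_\Phi(v)=\sum_{k\ge0}(2\Lambda)^{-k}\Big\||\nabla\chi|\big(|\cS^kv|+|\cS^{k+1}v|+|q[\cS^kv]|\big)\Big\|_\Phi.
\]
If $\Phi\le a$ on $D_2\setminus D_1$ and $\Phi\le b$ on $\{d\le1/\Lambda\}$, then Lemma \ref{first} and \eqref{basic} give
\begin{equation}\label{error}
\cE_\Phi(v)\le C\Lambda^2\big(e^a[v]_\Lambda+e^b\|v\|\big),\qquad v\in E_\Lambda.
\end{equation}
As in \cite{IPY}, our weights are smallest at $\partial\Omega$, so that boundary errors can be handled by unweighted estimates.

We split the proof into three lemmas. The first one uses holomorphic weights.

\begin{lemma}\label{defect}
Statement {\rm(i)} of Theorem \ref{lower} holds.
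\end{lemma}

\begin{proof}
Put $\tau=\lceil\Lambda^{6/7}\rceil$, $R=\Lambda^{2/3}$ and $\delta=\Lambda^{-1/7}$.

\emph{Step 1: the weights.} Let $G$ be the Green function of $\Omega$ with singularity $-\log|z-z_0|$. By Hopf's lemma, $cd\le G\le Cd$ on $\Omega\setminus D_1$. Take a point $a_j$ in the interior of each bounded component of $\R^2\setminus\Omega$. We can choose $\theta_j\in[0,1)$ so that the flux of $\tau G+\sum\theta_j\log|z-a_j|$ through every closed curve in $\Omega\setminus\{z_0\}$ lies in $2\pi\Z$. This harmonic function is then $\log|h_0|$ for a holomorphic function $h_0$ without zeros in $\Omega\setminus\{z_0\}$. For $n\in\Z^2$ with $|n|\le R$, let
\[
h=h_0\,e^{(n_2+in_1)z/2},\qquad\Phi=\log|h|.
\]
Then
\begin{equation}\label{h}
h/\bar h=e^{in\cdot x}h_0/\bar h_0,\qquad|\Phi-\tau G|\le CR.
\end{equation}

\emph{Step 2: a recursion.} The functions $e^{i\xi\cdot x}$, $\xi\in\Z^2+(\frac12,0)$, form an orthogonal basis of $L^2((0,2\pi)^2)$; this shifted lattice was used by H\"ahner \cite{Ha}. Let $\cK_+$ and $\cK_-$ be the multipliers in this basis that invert $\partial$ and $\db$. Their symbols have modulus $2/|\xi|\le4$. If $F\in H^1$ has compact support in the square, then $F=\cK_+\partial F=\cK_-\db F$.

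For $v\in E_\Lambda$ set $X[v]=\chi\bar hv$ and $Y[v]=\chi h\,q[v]$. Since $\partial\bar h=\db h=0$, the system \eqref{system} gives
\begin{align}
X[v]&=\cK_+\big(\cB_hY[v]+(\partial\chi)\bar hv\big),\label{X}\\
Y[v]&=\cK_-\big(\beta_nX[\cS v]+(\db\chi)h\,q[v]\big).\label{Y}
\end{align}
Here $\cB_hy=\bar h\,\cB(y/h)$ and $\beta_n=-\frac12\rho h/\bar h$ on $\supp\chi$, and both vanish elsewhere. The real-linear operator $\cB_h$ has norm at most $C$. Also $|\beta_n|\le C$, and $\beta_n=e^{in\cdot x}\beta_0$ by \eqref{h}. Substituting \eqref{X} for $\cS v$ into \eqref{Y}, we obtain
\begin{equation}\label{recursion}
Y[v]=\cT\,Y[\Lambda^{-1}\cS v]+Z[v],\qquad\cT=\Lambda\,\cK_-\beta_n\cK_+\cB_h,
\end{equation}
where $\|Z[v]\|\le C\big\||\nabla\chi|(|\cS v|+|q[v]|)\big\|_\Phi$.

\emph{Step 3: averaging over $n$.} Let $w(\eta)=\log(2+|\eta|)/(1+|\eta|^2)$. For $\eta\in\Z^2$ we have $\sum_\xi|\xi|^{-2}|\xi+\eta|^{-2}\le Cw(\eta)$. Therefore
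\[
\|\cK_-\beta_n\cK_+\|_{HS}^2\le C\sum_{\xi,\xi'}\frac{|\widehat{\beta_0}(\xi-\xi'-n)|^2}{|\xi|^2|\xi'|^2}\le C\sum_{\eta\in\Z^2}|\widehat{\beta_0}(\eta)|^2w(\eta+n).
\]
Uniformly in $\eta$, we have $\sum_{|n|\le R}w(\eta+n)\le C\log^2R$. By Parseval's identity there is thus an $n$ with $|n|\le R$ for which
\[
\|\cT\|_{HS}^2\le C\Lambda^2R^{-2}\log^2R\le M:=C\Lambda^{2/3}\log^2\Lambda.
\]
We fix this $n$. It does not depend on $v$.

\emph{Step 4: the subspace.} We regard $\cT$ as an operator on the real Hilbert space $L^2((0,2\pi)^2;\R^2)$, and apply Lemma \ref{HS} to its complexification. Next, we tile the plane by squares of side $\ell=c\Lambda^{-1/2}$. At most $C\delta\Lambda$ of them meet the layer $\{x\in\Omega:d(x)<\delta\}$. Let $F_\Lambda$ consist of all $v\in E_\Lambda$ such that $\Pi Y[v]=Y[v]$ and such that $v$, extended by zero, has mean zero on each of those squares. The codimension of $F_\Lambda$ is at most $32M+C\delta\Lambda\le C\Lambda^{6/7}$.

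Let $v\in F_\Lambda$. If $c$ is small, Poincar\'e's inequality and \eqref{basic} give
\begin{equation}\label{layer}
\|v\|_{L^2(\{d<\delta\})}\le C\ell\|\nabla v\|\le\tfrac14\|v\|.
\end{equation}
Iterating \eqref{recursion} and applying $\Pi$, we find
\[
Y[v]=\Pi\cT^jY[\Lambda^{-j}\cS^jv]+\sum_{k<j}\Lambda^{-k}\,\Pi\cT^kZ[\cS^kv].
\]
The first term tends to zero as $j\to\infty$, because $\Lambda^{-j}\cS^jv$ stays bounded in $E_\Lambda$. Hence $\|Y[v]\|\le Ce^{7M}\cE_\Phi(v)$. By \eqref{X}, the same bound holds for $\|X[v]\|=\|\chi v\|_\Phi$. We use \eqref{error} with $a=C\tau$ and $b=CR$ to get
\[
\|\chi v\|_\Phi\le e^{C\tau}[v]_\Lambda+e^{CM}\|v\|.
\]
On $\{d\ge\delta\}\setminus D_2$ we have $\chi=1$ and $\Phi\ge c\tau\delta-CR$. Since $\tau\delta\ge\Lambda^{5/7}$, this is much larger than $M$. So for large $\Lambda$,
\[
\|v\|_{L^2(\{d\ge\delta\}\setminus D_2)}\le e^{C\tau}[v]_\Lambda+\tfrac14\|v\|.
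\]
Adding \eqref{layer} and $\|v\|_{L^2(D_2)}\le[v]_\Lambda$ proves the lemma.
\end{proof}

The other two lemmas use subharmonic weights. By \cite[Lemma 1.1]{FI}, there is $\psi_0\in C^2(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical point in $\overline\Omega\setminus D_1$. For a large constant $A_0$, the function $\psi=e^{A_0\psi_0}-1$ satisfies
\[
cd\le\psi\le Cd\ \text{ in }\Omega,\qquad|\nabla\psi|\ge1\ \text{ and }\ \Delta\psi\ge1\ \text{ in }\Omega\setminus D_1.
\]
Given $v\in E_\Lambda$, we form the $\ell^2$-valued functions
\[
U=\big((2\Lambda)^{-k}\chi\,\cS^kv\big)_{k\ge0},\qquad Q=\big((2\Lambda)^{-k}\chi\,q[\cS^kv]\big)_{k\ge0}.
\]
A prime denotes the shifted sequence, $U'_k=U_{k+1}$, so that $|U'|\le|U|$ pointwise. By \eqref{system},
\begin{equation}\label{UQ}
\partial U=\cB Q+e_1,\qquad\db Q=-\Lambda\rho U'+e_2,\qquad\|e_1\|_\Phi+\|e_2\|_\Phi\le\cE_\Phi(v).
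\end{equation}

\begin{lemma}\label{small}
There are $c,C>0$ with the following property. If $\eps,r\in(0,1]$ and $\|\rho-\rho_r\|_1\le c\eps^{12}$, then
\[
\|v\|\le e^{C\eps\Lambda}[v]_\Lambda\qquad\text{for all }\Lambda\ge Cr^{-1}\eps^{-3},\ v\in E_\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\rho-\rho_r$. We shall fix a large constant $A$ and a small constant $\gamma$ below; the constants $C$ do not depend on them. Let $\phi$ solve
\[
\Delta\phi=A\eps^{-1}\sigma^2\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega.
\]
The $W^{2,4}$ estimate gives $\|\nabla\phi\|_\infty\le CA\eps^{-1}\|\sigma\|_1^{1/4}$. This is at most $\gamma\eps^2$ if the constant $c$ in the statement is small in terms of $A$ and $\gamma$. Put $\Phi=\Lambda(\eps\psi+\phi)$. For small $\gamma$,
\begin{equation}\label{Phi}
c\eps\Lambda d\le\Phi\le C\eps\Lambda d\ \text{ in }\Omega,\qquad\Delta\Phi\ge\eps\Lambda+A\eps^{-1}\Lambda\sigma^2\ \text{ on }\supp\chi.
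\end{equation}

Let $S=\|\partial U\|_\Phi$ and $W=\db U+2(\db\Phi)U$. By \eqref{hormander},
\begin{equation}\label{three}
\|W\|_\Phi\le S,\qquad\|U\|_\Phi\le C(\eps\Lambda)^{-1/2}S,\qquad\Lambda\|\sigma U\|_\Phi\le C(\eps\Lambda/A)^{1/2}S.
\end{equation}
We now write the contribution of $\rho_r$ to \eqref{UQ} as a $\db$ derivative plus small terms. On $\supp\chi$, the function $g=\rho_r/(2\eps\db\psi)$ satisfies $|g|\le C/\eps$ and $|\nabla g|\le C/(r\eps)$. By the definition of $W$,
\[
\Lambda\rho_rU=g\big(W-\db U-2\Lambda(\db\phi)U\big).
\]
Inserting this into \eqref{UQ} yields
\[
\db(Q-gU')=-\Lambda\sigma U'-gW'+(2\Lambda g\,\db\phi-\db g)U'+e_2.
\]
By \eqref{hormander} and \eqref{Phi}, the norm $\|\cdot\|_\Phi$ of the left side is at least $(\eps\Lambda/2)^{1/2}\|Q-gU'\|_\Phi$. We estimate the right side and $gU'$ by \eqref{three}, and obtain
\[
\|Q\|_\Phi\le C\big(A^{-1/2}+\gamma+\eps^{-3/2}\Lambda^{-1/2}+r^{-1}\eps^{-2}\Lambda^{-1}\big)S+C\cE_\Phi(v).\]
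On the other hand, $S\le C\|Q\|_\Phi+\cE_\Phi(v)$ by \eqref{UQ}. Fix $A$ large and $\gamma$ small, and let $\Lambda$ be at least a large multiple of $r^{-1}\eps^{-3}$. Then $S\le C\cE_\Phi(v)$. With \eqref{three}, \eqref{error} and \eqref{Phi}, this gives
\begin{equation}\label{weighted}
\|\chi v\|_\Phi\le\|U\|_\Phi\le C\Lambda^2\big(e^{C\eps\Lambda}[v]_\Lambda+\|v\|\big).
\end{equation}

Finally, let $\delta=c_1\Lambda^{-1/2}$. If $c_1$ is small, Hardy's inequality and \eqref{basic} give
\[
\|v\|_{L^2(\{d<\delta\})}\le C\delta\|\nabla v\|\le\tfrac14\|v\|.
\]
On $\{d\ge\delta\}$ we have $\Phi\ge c\eps\Lambda^{1/2}\ge c\Lambda^{1/6}$. For large $\Lambda$, \eqref{weighted} therefore bounds the $L^2$ norm of $v$ on $\{d\ge\delta\}\setminus D_2$ by $e^{C\eps\Lambda}[v]_\Lambda+\frac14\|v\|$. Adding these bounds and $\|v\|_{L^2(D_2)}\le[v]_\Lambda$ completes the proof.
\end{proof}

\begin{lemma}\label{uniform}
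For all $\Lambda\ge C$ and $v\in E_\Lambda$, we have $\|v\|\le e^{C\Lambda}[v]_\Lambda$.
\end{lemma}

\begin{proof}
Take $\Phi=A\Lambda\psi$ with $A\ge1$. By \eqref{hormander} and \eqref{UQ},
\begin{align*}
(A\Lambda/2)^{1/2}\|U\|_\Phi&\le C\|Q\|_\Phi+\cE_\Phi(v),\\
(A\Lambda/2)^{1/2}\|Q\|_\Phi&\le m^{-1}\Lambda\|U\|_\Phi+\cE_\Phi(v).
\end{align*}
For a large fixed $A$, these give $\|U\|_\Phi\le C\cE_\Phi(v)$. So \eqref{weighted} holds with $\eps=1$, and the last paragraph of the previous proof applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Part (i) is Lemma \ref{defect}. If $\Lambda\le\Lambda'$ and $v\in E_\Lambda$, then $v\in E_{\Lambda'}$ and $[v]_{\Lambda'}\le[v]_\Lambda$. So Lemma \ref{uniform} gives $K(C)\le C$. In the same way, Lemma \ref{small} gives
\[
K(C\eps)\le\exp(Cr^{-1}\eps^{-2})\qquad\text{whenever }\|\rho-\rho_r\|_1\le c\eps^{12}.
\]
Such an $r$ exists for every $\eps\in(0,1]$, which proves (ii). If $|\rho|_s\le L$, then \eqref{mollify} allows $r=c(s,L)\eps^{12/s}$, which proves (iii).
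\end{proof}

\section{An abstract observability theory}\label{sec4}

In this section $\cS$ is any nonnegative self-adjoint operator with compact resolvent on a real Hilbert space $H$, and $\cC$ is a bounded operator from $H$ to another Hilbert space. All Hilbert norms are denoted by $\|\cdot\|$. We define $E_\Lambda$, $[v]_\Lambda$ and $K(\eps)$ as before. Constants depend only on $C_0$ and $\kappa$ below.

\begin{assumption}\label{abstract}
There are $C_0\ge1$ and $\kappa\in(0,1)$ such that $\|\cC\|\le C_0$ and, for every $\Lambda\ge C_0$,

(a) $\dim E_\Lambda\le C_0\Lambda$;

(b) there is a subspace $F_\Lambda\subset E_\Lambda$, of codimension at most $C_0\Lambda^\kappa$, on which $\|v\|\le e^{C_0\Lambda^\kappa}[v]_\Lambda$.
\end{assumption}

Put $\kappa_1=(1+2\kappa)/3$ and $\kappa_2=(2+\kappa)/3$, so that $\kappa<\kappa_1<\kappa_2<1$. By (a), there is $c_0\in(0,1]$ such that for every large $j$ we can choose $\Lambda_j\in[2^j,3\cdot2^{j-1}]$ with no eigenvalue in $(\Lambda_j-c_0,\Lambda_j)$.

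Assumption \ref{abstract} does not bound the state by the observation. The next lemma shows that it does bound the \emph{observation of a spectral piece} of the state, with the correct decay in time.

\begin{lemma}\label{piece}
Let Assumption \ref{abstract} hold and let $\Lambda\ge C$. Suppose that $0\le a\le\Lambda$ and that $\cS$ has no eigenvalue in $(a-c_0,a)$. Let $v\in E_\Lambda$ and $w=1_{[a,\infty)}(\cS)v$. Then for all integers $k\ge0$ and all $t\ge0$,
\[
\|\cC\cS^ke^{-t\cS}w\|\le e^{\Lambda^{\kappa_1}}\Big(\frac{3\Lambda}2\Big)^ke^{-t(a-1)}\Big(\int_0^{1/\Lambda}\|\cC e^{-y\cS}v\|^2\,dy\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\cN=\cS/\Lambda$ on $E_\Lambda$, so that $0\le\cN\le1$. The terms with $k>N$ in \eqref{seminorm} add up to at most $C_02^{-N}\|v\|$. We take $N=\lceil C\Lambda^\kappa\rceil$ with $C\ge C_0$ so large that they can be absorbed in (b). Then
\begin{equation}\label{truncated}
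\|v'\|\le e^{CN}\max_{k\le N}\|\cC\cN^kv'\|,\qquad v'\in F_\Lambda.
\end{equation}
Set $A=\max_{k\le2N}\|\cC\cN^kv\|$.

\emph{Step 1: a polynomial filter.} Since $F_\Lambda$ has codimension at most $N$, there is a nonzero real polynomial $P$ of degree at most $N$ with $P(\cN)v\in F_\Lambda$. We normalize it so that the absolute values of its coefficients add up to $1$. By \eqref{truncated},
\begin{equation}\label{Pv}
\|P(\cN)v\|\le e^{CN}A.
\end{equation}
Write $P(z)=b\prod(z-z_i)$, so that $|b|\prod(1+|z_i|)\ge1$. If $|z|\le3/2$ and $|z-z_i|\ge\delta$ with $\delta\le1$, then $|z-z_i|\ge\frac\delta4(1+|z_i|)$. Hence
\begin{equation}\label{Plower}
|P(z)|\ge(\delta/4)^N\qquad\text{if }|z|\le3/2\text{ and }\min_i|z-z_i|\ge\delta.
\end{equation}

\emph{Step 2: a contour.} Let $g=c_0/\Lambda$, and let $\Gamma_r$ be the boundary of the rectangle
\[
\{a/\Lambda-r\le\re z\le1+r,\ |\im z|\le r\}.
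\]
For $g/4\le r\le g/2$, this contour lies in $\{|z|\le3/2\}$ and stays at distance at least $g/4$ from the spectrum of $\cN$. It encloses exactly the eigenvalues in $[a/\Lambda,1]$. Let $\delta=g/(10N)$. Each root $z_i$ is within distance $\delta$ of $\Gamma_r$ only for $r$ in an interval of length at most $2\delta$. So we can choose $r$ such that \eqref{Plower} holds on $\Gamma_r$.

We complexify the spaces and use the identity
\[
P(z)(z-\cN)^{-1}v=P_z(\cN)v+(z-\cN)^{-1}P(\cN)v,\qquad P_z(x)=\frac{P(z)-P(x)}{z-x}.
\]
On $\Gamma_r$ we have $\|\cC P_z(\cN)v\|\le N(3/2)^NA$. Together with \eqref{Pv} and \eqref{Plower}, this gives $\|\cC(z-\cN)^{-1}v\|\le\Lambda^{CN}A$ on $\Gamma_r$. Multiplying by $z^ke^{-t\Lambda z}$ and integrating over $\Gamma_r$, we obtain
\begin{equation}\label{calculus}
\|\cC\cN^ke^{-t\cS}w\|\le\Lambda^{CN}(3/2)^ke^{-t(a-1)}A.
\end{equation}

\emph{Step 3: the bound for $A$.} Let $F(y)=\cC e^{-y\cN}v$ for $0\le y\le1$. The estimate \eqref{calculus} applies in particular with $a=t=0$. It shows that $F$ differs from its Taylor polynomial of degree $n$ by at most $\Lambda^{CN}C^nA/n!$. The coefficients of a polynomial of degree $n\ge1$ are at most $C^n$ times its $L^2(0,1)$ norm, as one sees by expanding in Legendre polynomials. For $n\ge2N$ it follows that
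\[
A\le(2N)!\,C^n\big(\|F\|_{L^2(0,1)}+\Lambda^{CN}C^nA/n!\big).
\]
Here $(2N)!\le\Lambda^{CN}$ and $\log n!\ge n(\kappa\log\Lambda-1)$. If $n$ is a large fixed multiple of $N$ and $\Lambda$ is large, the last term can be absorbed. Thus $A\le\Lambda^{CN}\|F\|_{L^2(0,1)}$. We insert this into \eqref{calculus} and rescale $y$. Since $\Lambda^{CN}\le e^{\Lambda^{\kappa_1}}$ for large $\Lambda$, the lemma follows.
\end{proof}

\begin{theorem}\label{observability}
Let Assumption \ref{abstract} hold, let $T>0$, and suppose that $K(T/8)<\infty$. Then \eqref{obs} holds with
\[
K_T=K(T/8)\exp\big(C(T+T^{-\beta})\big),\qquad\beta=\frac{\kappa_2}{1-\kappa_2}.
\]
\end{theorem}

\begin{proof}
By density, we may assume that $u$ is a finite sum of eigenfunctions. Let $O$ be the $L^2(0,T)$ norm of $\|\cC e^{-t\cS}u\|$. Let $j_0$ be the least integer with $2^{j_0}\ge C_1(1+T^{-1/(1-\kappa_2)})$, and put
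\[
t_j=\sum_{i>j}\Lambda_i^{\kappa_2-1},\qquad j\ge j_0.
\]
If $C_1$ is large, then for all $j\ge j_0$ Lemma \ref{piece} applies with $\Lambda=\Lambda_j$, and
\begin{equation}\label{choices}
t_j+\frac1{\Lambda_j}\le\frac T4,\qquad12\le\Lambda_j,\qquad\Lambda_j^{\kappa_1}\le\frac{T\Lambda_j}{16},\qquad\sum_{i>j_0}e^{\Lambda_i^{\kappa_1}-\Lambda_i^{\kappa_2}/4}\le\frac12.
\end{equation}
Define $u_j=1_{[0,\Lambda_j)}(\cS)u$. Let $w_{j_0}=u_{j_0}$, and let $w_j=u_j-u_{j-1}$ for $j>j_0$. Finally set
\[
o_j=\Big(\int_{t_j}^{t_j+1/\Lambda_j}\|\cC e^{-t\cS}u_j\|^2\,dt\Big)^{1/2}.
\]

Let $i>j\ge j_0$ and $t\ge t_j$. We apply Lemma \ref{piece} to $v=e^{-t_i\cS}u_i$, with $\Lambda=\Lambda_i$ and $a=\Lambda_{i-1}$. Since $a-1\ge\Lambda_i/4$ and $t-t_i\ge\Lambda_i^{\kappa_2-1}$, we get
\[
\|\cC e^{-t\cS}w_i\|\le e^{\Lambda_i^{\kappa_1}-\Lambda_i^{\kappa_2}/4}o_i.
\]
As $u_j=u-\sum_{i>j}w_i$, it follows from \eqref{choices} that $o_j\le O+\frac12\sup_io_i$. The supremum is finite, so $o_j\le2O$ for every $j\ge j_0$.

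Next we use Lemma \ref{piece} with $t=0$ and sum over $k$, taking $a=0$ if $j=j_0$. This gives $[e^{-t_j\cS}w_j]_{\Lambda_j}\le8e^{\Lambda_j^{\kappa_1}}O$. By \eqref{K} and \eqref{choices},
\[
\|e^{-t_j\cS}w_j\|\le8K(T/8)\,e^{3T\Lambda_j/16}\,O.
\]
For $j>j_0$, the evolution from time $t_j$ to time $T$ gains the factor $e^{-(T-t_j)\Lambda_{j-1}}\le e^{-T\Lambda_j/4}$. Therefore
\[
\|e^{-T\cS}u\|\le8K(T/8)\Big(e^{3T\Lambda_{j_0}/16}+\sum_{j>j_0}e^{-T\Lambda_j/16}\Big)O.
\]
Since $1\le T\Lambda_{j_0}\le C(T+T^{-\beta})$, this proves the theorem.
\end{proof}

\begin{remark}
The proof makes no use of the rate at which $K(\eps)$ grows as $\eps\to0$. This is what allows us to treat densities with no modulus of continuity.
\end{remark}

\section{The Stokes and Lam\'e systems}\label{sec5}

We return to the operators of Section \ref{sec2} and state the main result.

\begin{theorem}\label{main}
Let Assumption \ref{standing} hold, and let \eqref{lin} be either the Stokes system or the Lam\'e system. For every $T>0$ there is $K_T<\infty$ with the following property. For every $u_0\in H$ there is $f\in L^2((0,T)\times\omega)$ such that
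\[
\|f\|_{L^2((0,T)\times\omega)}\le K_T\|u_0\|_H
\]
and the solution of \eqref{lin} satisfies $u(T)=0$. In addition:

{\rm(i)} There are $T_0$ and $C$, depending only on $\Omega,\omega,\mu,m$, such that one can take $K_T=C$ for $T\ge T_0$.

{\rm(ii)} If $|\rho|_s\le L$ for some $s\in(0,1)$, one can take $K_T=\exp(CT^{-\alpha})$ for $T\le1$. Here $\alpha\ge1$ depends only on $s$, and $C$ depends only on $\Omega,\omega,\mu,m,s,L$.
\end{theorem}

\begin{proof}
By \eqref{basic} and Theorem \ref{lower} (i), Assumption \ref{abstract} holds with $\kappa=6/7$ and $C_0=C_0(\Omega,\omega,\mu,m)$. By Theorem \ref{lower} (ii), $K(T/8)$ is finite for every $T>0$. So Theorem \ref{observability} gives \eqref{obs}, and null controllability follows by duality.

For (i), let $C$ be the constant of Theorem \ref{lower} and take $T_0=8C$. We control the system on $(0,T_0)$ and set $f=0$ afterwards. For (ii), we insert the bound of Theorem \ref{lower} (iii) into Theorem \ref{observability}.
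\end{proof}

\begin{remark}
In the Lam\'e case, the coefficient $\lambda$ is only measurable too. In the proofs it enters through the bounded map $\cB$, which is never differentiated.
\end{remark}

\section{An application to inhomogeneous flows}\label{sec6}

We now consider \eqref{INS}. In this section $V$ is the space of divergence-free fields in $H_0^1$. For a time interval $I$ we write
\[
\|u\|_I=\|u\|_{L^\infty(I;H^1)}+\|u\|_{L^2(I;H^2)}+\|\partial_tu\|_{L^2(I;L^2)}.
\]

\begin{definition}
A pair $(\rho,u)$ is a strong solution of \eqref{INS} on $I=[0,T]$ if $\rho$ satisfies \eqref{bounds}, $u\in C(I;V)$ and $\|u\|_I<\infty$. The continuity equation, with initial value $\rho_0$, must hold weakly. The momentum equation must hold almost everywhere for some $p$, and $u(0)=u_0$.
\end{definition}

\begin{theorem}\label{flow}
Let $0<s<1$ and $u_0\in V$. Let $\rho_0$ satisfy \eqref{bounds} and $|\rho_0|_s\le L$.

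{\rm(i)} For every $T>0$ there is $c=c(T,s,L,\Omega,\omega,\mu,m)>0$ with the following property. If $\|u_0\|_{H^1}\le c$, there are a control $f\in L^2((0,T)\times\omega)$ and a strong solution of \eqref{INS} with $u(T)=0$.

{\rm(ii)} Without any smallness condition on $u_0$, the same conclusion holds for some finite $T$.
\end{theorem}

In two dimensions, a strong solution exists on every bounded time interval if $\rho_0$ satisfies \eqref{bounds}, $u_0\in V$ and $f\in L^2_{t,x}$; see \cite[Chapter 3]{AKM} and \cite[Chapter 2]{Li}. When $f=0$ it satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\int\rho|u|^2\,dx+\mu\|\nabla u\|^2=0.
\end{equation}
We also need the usual estimate for small data. Testing the momentum equation with $\partial_tu$, and using the $H^2$ estimate for the stationary Stokes problem, we get
\[
\frac d{dt}\|\nabla u\|^2+c\big(\|\partial_tu\|^2+\|u\|_{H^2}^2\big)\le C\|u\|_{H^1}^2\|u\|_{H^2}^2+C\|f\|^2.
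\]
By a continuity argument, there is $c_*>0$ such that for every $I=[a,b]$,
\begin{equation}\label{H1}
\|u\|_I\le C\big(\|u(a)\|_{H^1}+\|f\|_{L^2(I\times\omega)}\big)
\end{equation}
whenever the expression in parentheses is at most $c_*$.

The next lemma controls the motion of the density.

\begin{lemma}\label{transport}
Let $(\rho,u)$ be a strong solution on $[0,t]$, and let $N=\|u\|_{L^1(0,t;H^2)}$. If $|\rho_0|_s\le L$, then
\[
|\rho(t)|_{s/2}\le C(s,N)L.
\]
If moreover $N\le1$, then $\|\rho(t)-\rho_0\|_4\le C(1+L)^{1/4}N^{s/8}$.
\end{lemma}

\begin{proof}
Put $\ell(x,y)=\log(e\operatorname{diam}\Omega/|x-y|)$. By \cite{BW},
\[
|u(x)-u(y)|\le C\|u\|_{H^2}|x-y|\,\ell(x,y)^{1/2}.
\]
So $u$ has a flow $X_t$, consisting of measure-preserving homeomorphisms of $\Omega$. By \cite{DL}, $\rho(t)\circ X_t=\rho_0$. Along two trajectories, the time derivative of $\ell^{1/2}$ is at most $C\|u\|_{H^2}$. Hence, for every $\eps>0$,
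\[
|X_t(x)-X_t(y)|\ge c(\eps,N)|x-y|^{1+\eps}.
\]
We choose $\eps$ with $(2+s/2)(1+\eps)=2+s$. A change of variables in $|\rho(t)|_{s/2}$ then gives the first bound.

Each trajectory has length at most $CN$. Comparing $\rho_0$ with its approximation in \eqref{mollify}, we get
\[
\|\rho(t)-\rho_0\|_1=\|\rho_0-\rho_0\circ X_t\|_1\le CLr^s+CN/r.
\]
We take $r=N^{1/2}$ and interpolate with \eqref{bounds}.
\end{proof}

We prove the theorem by a superlinear time iteration, a method for which we refer to \cite{LTT,Ma}. At each step we freeze the density, as Lagrangian coordinates do in \cite{Xu}.

\begin{proof}[Proof of Theorem \ref{flow}]
(i) We may assume $T\le1$. Constants may now depend on $T$, $s$ and $L$. Put
\[
\delta_j=\frac T{2(j+1)(j+2)},\qquad t_0=0,\qquad t_{j+1}=t_j+2\delta_j,
\]
so that $t_j\to T$. Suppose that the control and the solution have been constructed on $[0,t_j]$, with
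\begin{equation}\label{induction}
\|u\|_{L^1(0,t_j;H^2)}\le1.
\end{equation}
Let $a_j=\|u(t_j)\|_{H^1}$ and $\rho_j=\rho(t_j)$. By Lemma \ref{transport}, $|\rho_j|_{s/2}\le C$.

We apply Theorem \ref{main} (ii) to the Stokes system with density $\rho_j$. It gives a control $f$ on $(t_j,t_j+\delta_j)$ that steers the linear solution $v$ from $u(t_j)$ to $0$. Moreover,
\[
a_j+\|f\|_{L^2}\le\eta_j:=\exp\big(C(j+1)^{2\alpha}\big)a_j.
\]
We use this control in \eqref{INS}, and set $f=0$ on $(t_j+\delta_j,t_{j+1})$. If $\eta_j$ is below a fixed small constant, \eqref{H1} gives
\begin{equation}\label{step}
\|u\|_{[t_j,t_{j+1}]}\le C\eta_j.
\end{equation}

On $(t_j,t_j+\delta_j)$, the difference $w=u-v$ starts from $0$ and solves
\[
\rho_j\partial_tw-\mu\Delta w+\nabla\pi=-(\rho-\rho_j)\partial_tu-\rho\,u\cdot\nabla u.
\]
By Lemma \ref{transport} with exponent $s/2$, we have $\|\rho(t)-\rho_j\|_4\le C\eta_j^\theta$, where $\theta=s/16$. So the right side is at most $C\eta_j^{1+\theta}$ in $L^2_tL^{4/3}_x$, and hence in $L^2_tH^{-1}_x$. The energy estimate for $w$ gives
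\[
\|u(t_j+\delta_j)\|=\|w(t_j+\delta_j)\|\le C\eta_j^{1+\theta}.
\]
By \eqref{energy}, there is a time in $(t_j+\delta_j,t_{j+1})$ at which $\|\nabla u\|\le C\delta_j^{-1/2}\eta_j^{1+\theta}$. Applying \eqref{H1} from that time on, we conclude that
\[
a_{j+1}\le\exp\big(C(j+1)^{2\alpha}\big)a_j^{1+\theta}.
\]

The series $\sum(j+1)^{2\alpha}(1+\theta)^{-j}$ converges. Hence $a_j\le(Ca_0)^{(1+\theta)^j}$ for as long as the construction continues. If $a_0$ is small, this makes $\sum_j\eta_j$ as small as we wish. By \eqref{step}, the condition \eqref{induction} and the smallness of $\eta_j$ then persist for all $j$. We obtain $f\in L^2((0,T)\times\omega)$ and $\|u\|_{[0,T)}\le C\sum\eta_j$, and $u(t)\to0$ in $V$ as $t\to T$.

(ii) Let the fluid evolve with $f=0$. By \eqref{energy} and Poincar\'e's inequality, the energy decays exponentially. So each interval $[n,n+1]$ contains a time at which $\|\nabla u\|\le Ce^{-cn}\|u_0\|$. For large $n$, \eqref{H1} gives
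\[
\|u\|_{[n+1,n+2]}\le Ce^{-cn}\|u_0\|.
\]
Thus $u\in L^1(0,\infty;H^2)$ and $\|u(t)\|_{H^1}\to0$. By Lemma \ref{transport}, $|\rho(t)|_{s/2}$ is bounded uniformly in $t$. Starting from a sufficiently late time, we can therefore apply (i) with exponent $s/2$ and $T=1$.
\end{proof}

\end{document}
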